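\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R}^n}
\def\zz{{\mathbb Z}}
\def\cq{{\mathcal Q}}
\def\cs{{\mathcal S}}
\def\ls{\lesssim}
\def\wz{\widetilde}
\def\fz{\infty}
\def\ez{\epsilon}
\def\lz{\lambda}
\def\sS{{\mathsf S}}
\def\sT{{\mathsf T}}
\def\av{{\mathbb A}}
\newcommand{\At}{\dot A^{s,\tau}_{p,q}}
\newcommand{\at}{\dot a^{s,\tau}_{p,q}}
\newcommand{\ao}{\dot a^{s,0}_{p,q}}
\newcommand{\AH}{A\dot H^{s,\tau}_{p,q}}
\newcommand{\ah}{a\dot h^{s,\tau}_{p,q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

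\title{\bf\Large The Exact Range of Wavelet Characterizations of Besov-Triebel-Lizorkin-Type and Hausdorff Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In this paper, we determine all parameters for which a given rapidly decreasing biorthogonal wavelet system characterizes the Besov-type space $\dot B^{s,\tau}_{p,q}(\rn)$, the Triebel-Lizorkin-type space $\dot F^{s,\tau}_{p,q}(\rn)$, the Besov-Hausdorff space $B\dot H^{s,\tau}_{p,q}(\rn)$ or the Triebel-Lizorkin-Hausdorff space $F\dot H^{s,\tau}_{p,q}(\rn)$. No smoothness or cancellation is assumed. The necessary and sufficient conditions are three strict inequalities involving the $L^r$-smoothness exponents of the two scaling functions, so every endpoint is decided. As applications, we obtain the exact range for the Haar and spline systems in these scales, and the exact range of classical Triebel-Lizorkin spaces in which a Daubechies system is an unconditional basis.

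\section{Introduction}

The Besov-type spaces $\dot B^{s,\tau}_{p,q}$ and the Triebel-Lizorkin-type spaces $\dot F^{s,\tau}_{p,q}$ place the classical Besov and Triebel-Lizorkin spaces, $\mathrm{BMO}$, the $Q$ spaces and the Morrey spaces in one scale. Their preduals are the Hausdorff spaces $B\dot H^{s,\tau}_{p,q}$ and $F\dot H^{s,\tau}_{p,q}$; see \cite{yy10,ysy,ysay}.

Liang, Sawano, Ullrich, Yang and Yuan \cite[Theorems 6.3 and 6.4]{lsuyy} characterized all four scales by rapidly decreasing biorthogonal wavelets with enough smoothness and vanishing moments. They observed that their conditions are not optimal; for $\mathrm{BMO}$ they need smoothness greater than $n$. For $\dot B^{s,\tau}_{p,q}$ and $\dot F^{s,\tau}_{p,q}$, Bu, Hyt\"onen, Yang and Yuan \cite{bhyy} derived weaker requirements on Daubechies wavelets from sharp almost diagonal estimates; see Remark \ref{r-comp} below. Both results give sufficient conditions, and both measure smoothness in the uniform norm.

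Exact ranges are known in special cases. For Sobolev spaces based on $L^2$, see \cite{lo,hs}, and for classical Besov spaces see \cite{bou,co}. Seeger and Ullrich \cite{su} and Garrig\'os, Seeger and Ullrich \cite{gsu} proved that Triebel's range \cite{t10} for the unconditionality of the Haar system in $F^s_{p,q}$ is exact. Srivastava \cite{sr} did the same for orthonormal spline wavelets on the line when $1<p,q<\fz$. These proofs use the piecewise polynomial structure. For $\tau>0$, Triebel \cite[Theorem 3.41]{t14} gave sufficient conditions for the Haar system, and Yuan, Sickel and Yang \cite{ysy20} gave some necessary ones. In \cite{ysy24} the Haar problem for the inhomogeneous type spaces is described as mainly open.

In this paper, we find the exact range for every wavelet system and all four homogeneous scales; see Theorems \ref{t1} and \ref{t2} below. Let $\sigma(r)$ and $\wz\sigma(r)$ be the $L^r$-smoothness exponents of the two scaling functions (Definition \ref{d-exp}). When $\tau<1/p$, for example, the system characterizes $\dot F^{s,\tau}_{p,q}$ if and only if
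$$n\Big(\frac1{p\wedge q}-1\Big)_+-\wz\sigma\big((p\wedge q)'\big)<s<\min\Big\{\sigma(p\vee q),\ \sigma(\fz)+n\Big(\frac1p-\tau\Big)\Big\}.$$
To our knowledge, this is new even for Daubechies wavelets in the Sobolev spaces $\dot F^s_{p,2}$ with $p\ne2$. As in \cite{lsuyy}, we treat only homogeneous spaces and tensor product wavelets with bounded generators.

The sufficiency rests on a local estimate that combines $L^r$- and $L^\fz$-smoothness (Lemma \ref{l-mixed}). For the necessity, we show that a characterization forces the resolvent of a subdivision operator to be bounded. This property is open in $s$, which excludes the endpoints. Several ingredients are borrowed. Difference schemes are standard in subdivision theory \cite{cdm,co}. The passage from a bounded resolvent to exponential decay is modelled on the Perron--Datko criterion \cite{da}. Stacking randomized copies of a test function at many scales goes back, in this context, to \cite{su}.

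The remainder is arranged as follows. Section \ref{s2} contains notation and definitions. Section \ref{s3} gives one-dimensional subdivision estimates, and Section \ref{s4} treats matrices on sequence spaces. The main theorems are stated, proved and applied in Section \ref{s5}.

\section{Preliminaries}\label{s2}

In this section, we fix the notation and define the spaces and the wavelet systems.

\subsection{Notation}

Let $\cq_j$ be the set of dyadic cubes $Q_{jk}:=2^{-j}(k+I)$, where $I:=[0,1)^n$, and let $\cq:=\bigcup_j\cq_j$. For $Q=Q_{jk}$, put $j_Q:=j$, $\ell(Q):=2^{-j}$, $x_Q:=2^{-j}k$ and $g_Q:=g(2^j\cdot-k)$. For a sequence $\lz=\{\lz_Q\}$, put $\lz_j:=\sum_{Q\in\cq_j}\lz_Q\chi_Q$. The operator $\av_j$ averages over the cubes of $\cq_j$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. We write $r'$ for the conjugate exponent, with $r':=\fz$ if $r\le1$. The pairing $\langle f,g\rangle:=\int fg$ is bilinear.

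An estimate containing the letter $D$ is asserted for every $D>0$, with a constant depending on $D$. A function or sequence $g$ is \emph{rapidly decreasing} if $|g(x)|\ls(1+|x|)^{-D}$. It has \emph{$N$ vanishing moments} if it annihilates the polynomials of degree less than $N$. Let $\cs_\fz$ consist of the Schwartz functions with all moments vanishing. Put
$$[g,h]_m(l):=2^{mn}\langle g,h(2^m\cdot-l)\rangle,\qquad m\ge0,\ l\in\zz^n.$$
Suppose that $h$ is rapidly decreasing with $N$ vanishing moments, and that the derivatives of $g$ of order $N$ are rapidly decreasing. Then Taylor's formula gives
\begin{equation}\label{taylor}
|[g,h]_m(l)|\ls2^{-mN}(1+2^{-m}|l|)^{-D}.
\end{equation}
For $N=0$ this requires no smoothness.

\subsection{Function Spaces and Sequence Spaces}

Let $s\in\rr$, $\tau\in[0,\fz)$, $p,q\in(0,\fz]$ and $A\in\{B,F\}$, with $p<\fz$ if $A=F$. Let $\mathbb L$ be $\ell^q(L^p)$ if $A=B$, and $L^p(\ell^q)$ if $A=F$. Fix $\varphi\in\cs$ with $\widehat\varphi$ supported in $\{1/2\le|\xi|\le2\}$ and nonzero on $\{3/5\le|\xi|\le5/3\}$. Put $\varphi_j:=2^{jn}\varphi(2^j\cdot)$. The space $\At\subset\cs_\fz'$ and the sequence space $\at$, where $a\in\{b,f\}$, have the quasi-norm
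$$\sup_{P\in\cq}|P|^{-\tau}\big\|\{g_j\chi_P\}_{j\ge j_P}\big\|_{\mathbb L},$$
with $g_j:=2^{js}\varphi_j*f$ and $g_j:=2^{js}\lz_j$, respectively. The sequence quasi-norm has the Fatou property, and
\begin{equation}\label{coord}
|\lz_Q|\le\ell(Q)^{s+n(\tau-1/p)}\|\lz\|,
\end{equation}
with equality if $\lz$ is supported on $\{Q\}$. With $\rho:=1\wedge p\wedge q$, Minkowski's inequality gives
\begin{equation}\label{convex}
\Big\|\sum_i|\lz^i|\Big\|^\rho\le\Big\|\Big(\sum_i|\lz^i|^\rho\Big)^{1/\rho}\Big\|^\rho\le\sum_i\|\lz^i\|^\rho.
\end{equation}
We attach two exponents to $\At$:
\begin{equation}\label{uv}
(u,v):=\begin{cases}
(p,p)&\text{if $A=B$ and either $\tau<1/p$, or $\tau=1/p$ and $q<\fz$},\\
(p\wedge q,p\vee q)&\text{if $A=F$ and $\tau<1/p$},\\
(q,q)&\text{if $A=F$ and $\tau=1/p$},\\
(\fz,\fz)&\text{otherwise}.
\end{cases}
\end{equation}

Now let $p\in(1,\fz)$ and $q\in[1,\fz)$, with $q>1$ if $A=F$. Put $w:=(p\vee q)'$, let $\tau\in(0,1/w]$, and put $d:=n\tau w\in(0,n]$. The \emph{Hausdorff space} $\AH$ and the sequence space $\ah$ have the quasi-norm $\inf_\omega\|\{g_j/\omega(\cdot,2^{-j})\}_{j\in\zz}\|_{\mathbb L}$, with $g_j$ as above. The infimum is over all Borel functions $\omega\ge0$ on $\rr^{n+1}_+$ such that
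$$\int_{\rn}\sup_{|y-x|<t}\omega(y,t)^w\,dH^d(x)\le1,$$
where $H^d$ is the Hausdorff capacity. The case $\tau=0$ gives the classical spaces $\dot A^{s,0}_{p,q}$.

\begin{lemma}\label{l-avg}
Suppose that a sequence space satisfies \eqref{convex} up to a constant, for some $\rho\in(0,1]$. If each coordinate of a random sequence $X$ is a polynomial of degree at most $2$ in finitely many independent signs, then $\|\mathbb EX\|\ls\max\|X\|$.
\end{lemma}

\begin{proof}
By Bonami's inequality \cite{bon} and H\"older's inequality, all moments of such a polynomial are comparable. Hence $|\mathbb EX_Q|\ls(\mathbb E|X_Q|^\rho)^{1/\rho}$, and \eqref{convex} applies.
\end{proof}

\subsection{Wavelet Systems}

We use biorthogonal multiresolution analyses in the sense of \cite{cdf}, with the decay condition $(D)$ of \cite{lsuyy}.

\begin{definition}
A \emph{wavelet system} consists of rapidly decreasing functions $\psi^0,\psi^1,\wz\psi^0,\wz\psi^1$ on $\rr$ with the following properties. First, $\langle\psi^e(\cdot-k),\wz\psi^{e'}\rangle=\delta_{e,e'}\delta_{k,0}$. Second, the operators
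$$\Pi^e_jf:=\sum_k2^j\langle f,\wz\psi^e(2^j\cdot-k)\rangle\,\psi^e(2^j\cdot-k)$$
satisfy $\Pi^0_{j+1}=\Pi^0_j+\Pi^1_j$, and $\Pi^0_j$ and its transpose tend strongly to the identity of $L^2$ as $j\to\fz$. Exchanging $\psi^e$ and $\wz\psi^e$ gives the \emph{dual system}.
\end{definition}

\begin{definition}\label{d-exp}
Put $\phi:=\psi^0$ and $\wz\phi:=\wz\psi^0$. Let $L$ and $\wz L$ be the largest numbers, possibly infinite, of vanishing moments of $\psi^1$ and $\wz\psi^1$. For $r\in(0,\fz]$, put
$$\sigma(r):=\wz L\wedge\sup\{\alpha:\phi\in B^\alpha_{r,\fz}(\rr)\},\qquad\wz\sigma(r):=L\wedge\sup\{\alpha:\wz\phi\in B^\alpha_{r,\fz}(\rr)\}.$$
\end{definition}

By the decay of the kernels, $\Pi^0_j\pi\to\pi$ in $L^2_{\rm loc}$ for every polynomial $\pi$. Since $\Pi^0_j1=(\Pi^0_01)(2^j\cdot)$ and $\Pi_0^01$ is periodic, it follows that $\Pi^0_j1=1$. Thus $\int\wz\phi\ne0$ and $\wz L\ge1$. If $\deg\pi<\wz L$, then $\Pi_j^1\pi=0$ for all $j$, and so $\Pi^0_j\pi=\pi$. The same statements hold for the dual system.

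For $e\in E:=\{0,1\}^n\setminus\{0\}$, let $\Psi^e:=\bigotimes_i\psi^{e_i}$ and $\wz\Psi^e:=\bigotimes_i\wz\psi^{e_i}$. For $f\in L^2(\rn)$, put
$$\lz^e_Q(f):=|Q|^{-1}\langle f,\wz\Psi^e_Q\rangle,\qquad W_jf:=\sum_{e\in E}\sum_{Q\in\cq_j}\lz^e_Q(f)\Psi^e_Q.$$
Then $f=\sum_jW_jf$ in $L^2$, so $f$ is an $L^2$-limit of finite partial sums of its expansion. The quasi-norm of a family $\{\lz^e\}_{e\in E}$ is the sum of the quasi-norms of its members.

\begin{definition}
The system \emph{characterizes} $\At$ if the following conditions hold. The series $\sum_{e,Q}\lz^e_Q\Psi^e_Q$ converges unconditionally in $\cs'_\fz$ for all $\lz\in(\at)^E$. It defines an isomorphism of $(\at)^E$ onto $\At$. The inverse sends each $f\in L^2\cap\At$ to $\lz(f)$. The same definition applies to $\AH$ and $\ah$.
\end{definition}

Let $\theta^0,\theta^1$ be a real orthonormal Meyer system, with tensor products $\Theta^e$ and coefficients $\lz^\circ(f)$. We use the following known case of \cite[Theorems 6.3 and 6.4]{lsuyy}, stated in our normalization.

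\begin{lemma}\label{l-meyer}
The Meyer system characterizes every $\At$ and every $\AH$. In each of these spaces, $\|f\|\sim\|\lz^\circ(f)\|$ for all $f\in\cs_\fz'$.
\end{lemma}

We also use its classical inhomogeneous counterpart: $\phi\in B^\alpha_{r,\fz}(\rr)$ if and only if $2^{-m/r}\|[\phi,\theta^1]_m\|_{\ell^r}\ls2^{-m\alpha}$.

\section{Subdivision Estimates}\label{s3}

In this section, we work on $\rr$ and fix an integer $N$ with $1\le N\le\wz L$. Let $\mathcal P$ denote the polynomials of degree less than $N$, regarded as functions or as sequences. For a sequence $y$ of polynomial growth, put $y\star g:=\sum_ky_kg(\cdot-k)$ and $(\nabla y)_k:=y_k-y_{k-1}$. Let $\delta$ be the unit sequence at $0$.

We have $\psi^e=\sum_k\mathfrak m^e_k\phi(2\cdot-k)$, where $\mathfrak m^e:=[\psi^e,\wz\phi]_1$ is rapidly decreasing. With $(\sS y)_l:=\sum_k\mathfrak m^0_{l-2k}y_k$, this gives
\begin{equation}\label{refine}
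y\star\phi=\sum_l(\sS^my)_l\,\phi(2^m\cdot-l),\qquad m\ge0.
\end{equation}
Since $\Pi^0_0\pi=\pi$ on $\mathcal P$, the map $\pi\mapsto[\pi,\wz\phi]_0$ is a bijection of $\mathcal P$ with inverse $\pi\mapsto\pi\star\phi$. In particular, $\sS\mathcal P\subset\mathcal P$.

Let $\pi_0(k):=\binom{k+N-1}{N-1}\in\mathcal P$. Put $c_k:=\pi_0(k)$ for $k\ge0$ and $c_k:=0$ for $k<0$, so that $\nabla^Nc=\delta$. If $g$ is rapidly decreasing and $\pi_0\star g=0$, then $c\star g$ is rapidly decreasing. To see this, use the coefficients $c$ for $x\le0$ and the coefficients $c-\pi_0$ for $x>0$. We call this the \emph{one-sided argument}.

The same argument shows that $b:=\nabla^N\sS c$ is rapidly decreasing. Put $(\sT y)_l:=\sum_kb_{l-2k}y_k$. Then $\sT\nabla^N\delta=\nabla^N\sS\nabla^Nc=\nabla^N\sS\delta$. Hence, by translation,
\begin{equation}\label{diff}
\sT\nabla^N=\nabla^N\sS.
\end{equation}

\begin{lemma}\label{l-dual}
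There exist $G,G^\sharp\in\cs(\rr)$ and a rapidly decreasing sequence $\kappa$ with the following properties.

{\rm(i)} $[G,\wz\phi]_0=\delta$, and $\pi\star G=\pi\star\phi$ for all $\pi\in\mathcal P$.

{\rm(ii)} $G^\sharp$ has $N$ vanishing moments and, for all $m\ge0$ and all $y$ of polynomial growth,
$$[y\star\phi,G^\sharp]_m=\sT^m\nabla^Ny,\qquad[y\star\phi,\theta^1]_m=\kappa*\sT^m\nabla^Ny.$$
\end{lemma}

\begin{proof}
Let $G_0$ be a mollification of $\phi$. Then $G_0\in\cs$, and $[G_0,\wz\phi]_0$ is close to $\delta$ in $\ell^1$ if the mollifier is narrow. This sequence therefore has a rapidly decreasing convolution inverse $y^0$. Put $G:=y^0\star G_0$, so that $[G,\wz\phi]_0=\delta$. For $\pi\in\mathcal P$, the function $\pi\star G$ is a mollification of $(\pi*y^0)\star\phi\in\mathcal P$. Hence it lies in $\mathcal P$, and $\pi\star G=\Pi_0^0(\pi\star G)=\pi\star\phi$.

The same construction gives $\wz G\in\cs$ with $[\phi,\wz G]_0=\delta$. Put $G^\sharp:=\sum_{i=0}^N(-1)^i\binom Ni\wz G(\cdot+i)$. The first identity in (ii) then follows from \eqref{refine} and \eqref{diff}. Next, $\kappa_0:=[\phi,\theta^1]_0$ satisfies $\pi_0*\kappa_0=0$. So $\kappa:=c*\kappa_0$ is rapidly decreasing, and $\kappa_0=\nabla^N\kappa$. Since $[y\star\phi,\theta^1]_m=\kappa_0*\sS^my$, the second identity follows.
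\end{proof}

Put $\|y\|_{r,m,k}:=(2^{-m}\sum_{2^mk\le l<2^m(k+1)}|y_l|^r)^{1/r}$, with the usual modification if $r=\fz$.

\begin{lemma}\label{l-reg}
Let $r\in(0,\fz]$ and $\alpha<N$.

{\rm(i)} If $2^{-m/r}\|\sT^m\delta\|_{\ell^r}\ls2^{-m\alpha}$, then $\sigma(r)\ge\alpha$.

{\rm(ii)} If $\alpha<\sigma(r)$, then $\|\sT^m\delta\|_{r,m,k}\ls2^{-m\alpha}(1+|k|)^{-D}$.
\end{lemma}

\begin{proof}
Part (i) follows from $[\phi,\theta^1]_m=\kappa*\sT^m\nabla^N\delta$.

For (ii), choose $\alpha_1\in(\alpha,\sigma(r)\wedge N)$. Write the inhomogeneous Meyer expansion as $\phi=\sum_{j\ge-1}f_j$, where $f_{-1}$ is the scaling function part. Apply \eqref{taylor} with the moments of $G^\sharp$ if $j\le m$, and with those of $\theta^1$ if $j>m$. This gives
$$2^{-m/r}\|[f_j,G^\sharp]_m\|_{\ell^r}\ls2^{-j\alpha_1}\begin{cases}2^{-(m-j)N},&j\le m,\\2^{-(j-m)D},&j>m.\end{cases}$$
Summing in $j$, we obtain $\|[\phi,G^\sharp]_m\|_{r,m,k}\ls2^{-m\alpha_1}$. By \eqref{taylor} with $N=0$, the same quantity is $O((1+|k|)^{-D})$. A weighted geometric mean of these two bounds gives $O(2^{-m\alpha}(1+|k|)^{-D})$. Finally,
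$$\sT^m\delta=\sT^m\nabla^Nc=\sum_kc_k\,[\phi,G^\sharp]_m(\cdot-2^mk),$$
and the same holds with $c-\pi_0$ in place of $c$. The one-sided argument completes the proof.
\end{proof}

\begin{lemma}\label{l-mixed}
Let $\alpha<\sigma(r)$, $\beta<\sigma(\fz)$ and $e\in\{0,1\}$. Then, for $0\le i\le m$ and $k\in\zz$,
$$\big\|[\psi^e,\theta^1]_m\big\|_{r,m-i,k}\ls2^{-i\beta-(m-i)\alpha}(1+2^{-i}|k|)^{-D}.$$
\end{lemma}

\begin{proof}
Take $N>\alpha\vee\beta$. Lemma \ref{l-reg}(ii) implies
$$\sup_k\|\sT^my\|_{r,m,k}\ls2^{-m\alpha}\|y\|_{\ell^\fz},\qquad\|\sT^my\|_{\ell^\fz}\ls2^{-m\beta}\|y\|_{\ell^\fz}.$$
Since $\psi^e(\cdot/2)=\mathfrak m^e\star\phi$, Lemma \ref{l-dual} gives $[\psi^e,\theta^1]_m=\kappa*\sT^{m-i}\sT^{i-1}\nabla^N\mathfrak m^e$ for $1\le i\le m$. This proves the estimate without its last factor. The case $i=0<m$ follows from the case $i=1$, and $m=0$ is trivial. To obtain the last factor, increase $\alpha$ and $\beta$ slightly and take a weighted geometric mean with the case $N=0$ of \eqref{taylor}.
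\end{proof}

\section{Invariant Matrices on Sequence Spaces}\label{s4}

In this section, we assume that
\begin{equation}\label{reduced}
\tau<1/p,\qquad\text{or}\qquad A=B,\quad\tau=1/p\quad\text{and}\quad p\wedge q<\fz\ \text{ or }\ p=\fz.
\end{equation}
Thus $u=v=p$ if $A=B$, and $(u,v)=(p\wedge q,p\vee q)$ if $A=F$.

A matrix $K=\{K(Q,R)\}_{Q,R\in\cq}$ is \emph{invariant} if $K(Q,R)$ depends only on $j_Q-j_R$ and $(x_Q-x_R)/\ell(R)$. It is \emph{bounded} if $\|K\lz\|\ls\|\lz\|$ for all finitely supported $\lz$. Its transpose for the pairing $\sum_Q|Q|\lz_Q\nu_Q$ is $K^t(Q,R):=|R||Q|^{-1}K(R,Q)$. The basic example is
$$K_{g,h}(Q,R):=|Q|^{-1}\langle g_R,h_Q\rangle,$$
for which $K_{g,h}^t=K_{h,g}$ and $K_{g,h}(Q_{ml},I)=[g,h]_m(l)$.

\subsection{A Boundedness Criterion}

For $m\ge0$, put $k_m:=\sum_{Q\in\cq_m}|K(Q,I)|\chi_Q$, and define $k^t_m$ in the same way from $K^t$. We say that $K$ satisfies $\mathrm C(r;\alpha,\beta)$ if, for all $0\le i\le m$ and $P\in\cq_i$,
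$$\Big(\frac1{|P|}\int_Pk_m^r\Big)^{1/r}\ls2^{-i\beta-(m-i)\alpha}(1+|x_P|)^{-D}.$$
We say that $K$ has \emph{type $(\alpha,\gamma)$} if $k_m(x)\ls2^{-m\alpha}(1+|x|)^{-D}$ and $k^t_m(x)\ls2^{-m\gamma}(1+|x|)^{-D}$.

Let $g\ge0$ be a function on $I$ that is constant on the cubes of $\cq_m$. Extend it periodically and put $g_j:=g(2^j\cdot)$. Define
$$(\mathcal U_g\lz)_{j+m}:=\lz_jg_j,\qquad(\mathcal D_g\lz)_j:=\av_j(\lz_{j+m}g_j),\qquad(\mathcal Z_z\lz)_Q:=\lz_{Q+z\ell(Q)}\quad(z\in\zz^n).$$
If $g_{m,z}$ and $g^t_{m,z}$ are the restrictions of $k_m(\cdot+z)$ and $k^t_m(\cdot+z)$ to $I$, then
\begin{equation}\label{decomp}
|K||\lz|\le\sum_{m\ge0}\sum_{z\in\zz^n}\big(\mathcal U_{g_{m,z}}\mathcal Z_{-z}|\lz|+\mathcal Z_z\mathcal D_{g^t_{m,z}}|\lz|\big).
\end{equation}
Finally, put
$$\Gamma(g;r,\eta):=\max\Big\{|P|^\eta\Big(\frac1{|P|}\int_Pg^r\Big)^{1/r}:\ P\in\cq,\ P\subset I,\ j_P\le m\Big\}.$$
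Condition $\mathrm C(r;\alpha,\beta)$ implies
\begin{equation}\label{gamma}
\Gamma(g_{m,z};r,\eta)\ls2^{-m\min\{\alpha,\beta+n\eta\}}(1+|z|)^{-D},\qquad\|g_{m,z}\|_{L^r(I)}\ls2^{-m\alpha}(1+|z|)^{-D}.
\end{equation}

\begin{lemma}\label{l-ud}
On $\at$, the norm of $\mathcal Z_z$ grows at most polynomially in $z$. For every $\ez>0$,
$$\|\mathcal U_g\|\ls2^{m(s+\ez)}\Gamma(g;v,1/p-\tau),\qquad\|\mathcal D_g\|\ls2^{m(n(1/u-1)_+-s+\ez)}\|g\|_{L^{u'}(I)}.$$
If $\tau=0$, then also $\|\mathcal U_g\|\ls2^{m(s+\ez)}\|g\|_{L^v(I)}$.
\end{lemma}

\begin{proof}
We may take $s=0$. We repeatedly use $\|g\|_{r_2}\le2^{mn(1/r_1-1/r_2)}\|g\|_{r_1}$ for $r_1<r_2$, which holds because $g$ is constant on the cubes of $\cq_m$.

Let $x\in P$, $j\ge j_P$ and $r<p\wedge q$. Then $|(\mathcal Z_z\lz)_j(x)|^r\ls(1+|z|)^n\mathcal M(|\lz_j|^r\chi_{P^*})(x)$, where $P^*$ is a union of $O((1+|z|)^n)$ cubes of $\cq_{j_P}$. The Fefferman--Stein inequality gives the first assertion. Similarly, for $r<u$,
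$$|(\mathcal D_g\lz)_j|\le2^{mn(1/r-1)_+}\|g\|_{r'}\big(\av_j|\lz_{j+m}|^r\big)^{1/r}.$$
On $P$ and for $j\ge j_P$, the right side involves only $\lz_{j+m}\chi_P$. Applying the maximal inequality with $r$ close to $u$ gives the bound for $\mathcal D_g$.

Consider $\mathcal U_g$ when $\tau=0$. The cases $A=B$, $q=p$ and $q=\fz$ are immediate. In the other cases put $Z_j:=|\lz_jg_j|^q$. If $q<p$, choose $r>p$ close to $p$ and put $\varrho:=(r/q)'<(p/q)'$. For $h\ge0$,
$$\int\sum_jZ_jh\le\|g\|_r^q\int\sum_j|\lz_j|^q\big(\mathcal M(h^\varrho)\big)^{1/\varrho}.$$
The estimate follows by duality with $L^{(p/q)'}$.

If $p<q<\fz$, we use the concavity argument of Burkholder and Gundy (see \cite{bur}). Put $Y_j:=\av_jZ_j=\|g\|_q^q|\lz_j|^q$ and $Y:=\sum_jY_j$. The set $\Omega_j:=\{\sum_{i\le j}Y_i\le t\}$ is a union of cubes of $\cq_j$. Hence
$$\int\min\Big\{\sum_jZ_j,t\Big\}\le t|\{Y>t\}|+\sum_j\int_{\Omega_j}Y_j\le2\int\min\{Y,t\}.$$
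Integrating against $t^{p/q-2}\,dt$ gives $\int(\sum_jZ_j)^{p/q}\le2\int Y^{p/q}$, as required.

For general $\tau$, fix a cube $P$. The input levels $j\ge j_P$ are handled by the case $\tau=0$, applied to the restriction of $\lz$ to the subcubes of $P$. Only $m$ other levels $j$ contribute. For such a level, let $R\in\cq_j$ contain $P$. By \eqref{coord} and $p\le v$,
$$|P|^{-\tau}\|\lz_jg_j\|_{L^p(P)}\le\|\lz\|\Big(\frac{|P|}{|R|}\Big)^{1/p-\tau}\Big(\frac1{|P|}\int_Pg_j^p\Big)^{1/p}\le\|\lz\|\,\Gamma(g;v,1/p-\tau).$$
Adding these $m$ terms costs a factor $m^{1/\rho}\ls2^{m\ez}$.
\end{proof}

Combining \eqref{decomp}, \eqref{gamma}, Lemma \ref{l-ud} and \eqref{convex}, we obtain the following criterion.

\begin{proposition}\label{p-bdd}
Let $\alpha>s$, $\beta>s+n(\tau-1/p)$ and $\gamma>n(1/u-1)_+-s$. If $K$ satisfies $\mathrm C(v;\alpha,\beta)$ and $K^t$ satisfies $\mathrm C(u';\gamma,\beta_1)$ for some $\beta_1$, then $|K|$ is a bounded operator on the whole of $\at$. In particular, this holds if $K$ has type $(\alpha,\gamma)$.
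\end{proposition}

\subsection{Transference and Self-Improvement}

\begin{proposition}\label{p-trans}
If an invariant matrix $K$ is bounded on $\at$, then it is bounded on $\ao$. If $A=F$, it is also bounded on $\dot b^{s,0}_{q,q}$.
\end{proposition}

\begin{proof}
It suffices to bound $\mu:=\chi_XK\lz$, where $X\subset\cq$ is finite and contains the support of $\lz$. After a translation and a dilation, we may assume that $X=\{Q\subset I:j_Q<M\}$ for some $M$.

For $P\in\cq$, let $X^P$ be the image of $X$ under $x\mapsto x_P+\ell(P)x$. Let $\lz^P$ be the corresponding copy of $\lz$, multiplied by $\ell(P)^s$. Call $\{P\in\cq_{iM}:P\subset I\}$ the $i$th \emph{layer}. If $\mathcal F$ is a finite union of layers, the sets $X^P$, $P\in\mathcal F$, are disjoint. Put $\lz^{\mathcal F}:=\sum_{P\in\mathcal F}\lz^P$, and define $\mu^{\mathcal F}$ likewise. With independent signs $\varepsilon_P$, invariance gives
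$$\mu^{\mathcal F}=\mathbb E\Big[\sum_{P\in\mathcal F}\varepsilon_P\chi_{X^P}K\Big(\sum_{P'\in\mathcal F}\varepsilon_{P'}\lz^{P'}\Big)\Big].$$
Hence, by Lemma \ref{l-avg},
\begin{equation}\label{copies}
\|\mu^{\mathcal F}\|\le C\|\lz^{\mathcal F}\|,
\end{equation}
where $C$ is independent of $\lz$, $M$ and $\mathcal F$. We now compute limits of both sides. Each computation applies to any sequence supported on $X$.

Let $\tau<1/p$, and let $\mathcal F$ be the $i$th layer. In the supremum defining $\|\lz^{\mathcal F}\|$, a cube $P\subset I$ with $j_P\le iM$ contributes $|P|^{1/p-\tau}\|\lz\|_{\ao}$. Smaller cubes contribute $O_\lz(2^{-iMn(1/p-\tau)})$, and cubes containing $I$ contribute no more than $I$ does. So $\|\lz^{\mathcal F}\|\to\|\lz\|_{\ao}$ as $i\to\fz$.

Let $A=B$, $\tau=1/p>0$ and $q<\fz$, and let $\mathcal F$ be the union of the first $J$ layers. For $P\subset I$, each layer with $iM\ge j_P$ contributes $\|\lz\|_{\ao}^q$ to the $q$th power of the quantity in the supremum. At most one other layer contributes, and it gives $O_\lz(1)$. So $J^{-1/q}\|\lz^{\mathcal F}\|\to\|\lz\|_{\ao}$. This proves the first assertion.

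For the second, we may now assume that $\tau=0$. Take the first $J$ layers again, and let $h$ be the periodic extension of $(\sum_j|2^{js}\lz_j|^q)^{1/q}$ from $I$. Then
$$\|\lz^{\mathcal F}\|=\Big\|\Big(\sum_{i<J}h(2^{iM}\cdot)^q\Big)^{1/q}\Big\|_{L^p(I)}.$$
The functions $h(2^{iM}\cdot)$ are bounded, independent and identically distributed on $I$. By the law of large numbers, $J^{-1/q}\|\lz^{\mathcal F}\|\to\|h\|_{L^q(I)}=\|\lz\|_{\dot b^{s,0}_{q,q}}$. This also holds for $q=\fz$, since $h(2^{iM}x)=\max h$ for some $i$, for almost every $x$.
\end{proof}

\begin{lemma}\label{l-open}
Let $\mathcal T$ be a matrix that raises every level by one, or lowers every level by one, and let $|\mathcal T|$ be bounded on $\at$. Put $\mathcal R_\ez:=\sum_{m\ge0}2^{m\ez}\mathcal T^m$. If $\mathcal R_0$ is bounded on $\at$, then so is $\mathcal R_\ez$ for all small $\ez>0$.
\end{lemma}

\begin{proof}
Compress all matrices to the levels $|j|\le J$, and indicate this by a superscript $J$. Then $\mathcal T^J$ is nilpotent, and $\mathcal R^J_\ez=(\mathrm{Id}-2^\ez\mathcal T^J)^{-1}$ has finite norm on the sequences of $\at$ supported on these levels. By truncation and the Fatou property, $\|\mathcal R_0^J\|\le\|\mathcal R_0\|$. The identity $\mathcal R^J_\ez=\mathcal R^J_0+(2^\ez-1)\mathcal R^J_0\mathcal T^J\mathcal R^J_\ez$ gives
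$$\|\mathcal R^J_\ez\|^\rho\le\|\mathcal R_0\|^\rho+\big[(2^\ez-1)\|\mathcal R_0\|\,\||\mathcal T|\|\big]^\rho\|\mathcal R^J_\ez\|^\rho.$$
For small $\ez$, this bounds $\|\mathcal R^J_\ez\|$ uniformly in $J$. Let $J\to\fz$.
\end{proof}

\section{Wavelet Characterizations}\label{s5}

In this section, we fix an arbitrary wavelet system. The main results are the following two theorems.

\begin{theorem}\label{t1}
Let $A\in\{B,F\}$, $s\in\rr$, $\tau\in[0,\fz)$ and $p,q\in(0,\fz]$, with $p<\fz$ if $A=F$. Let $u,v$ be as in \eqref{uv}. The following statements are equivalent.

{\rm(i)} The system characterizes $\At$.

{\rm(ii)} $\|f\|_{\At}\sim\|\lz(f)\|_{\at}$ for all $f\in L^2$, infinite values being allowed.

{\rm(iii)} $\|\sum_{|j|\le J}\varepsilon_jW_jf\|_{\At}\ls\|f\|_{\At}$ uniformly in $f\in\cs_\fz$, $J\ge0$ and $\varepsilon_j=\pm1$.

{\rm(iv)} The parameters satisfy
$$n\Big(\frac1u-1\Big)_+-\wz\sigma(u')<s+n\Big(\tau-\frac1p\Big)_+<\sigma(v)\qquad\text{and}\qquad s+n\Big(\tau-\frac1p\Big)<\sigma(\fz).$$
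\end{theorem}

\begin{theorem}\label{t2}
Let $s\in\rr$, $p\in(1,\fz)$ and $q\in[1,\fz)$, with $q>1$ if $A=F$, and let $0<\tau\le1/(p\vee q)'$. Put
$$(u,v):=\begin{cases}(p,p)&\text{if $A=B$},\\(p\wedge q,p\vee q)&\text{if $A=F$ and $\tau<1/(p\vee q)'$},\\(1,q)&\text{if $A=F$ and $\tau=1/(p\vee q)'$}.\end{cases}$$
The system characterizes $\AH$ if and only if
\begin{equation}\label{condH}
-\wz\sigma(u')<s<\sigma(v)\qquad\text{and}\qquad s>n\Big(\tau-\frac1{p'}\Big)-\wz\sigma(\fz).
\end{equation}
\end{theorem}

Both proofs use the block matrices $U:=\{K_{\Psi^e,\Theta^{e'}}\}$ and $V:=\{K_{\Theta^{e'},\wz\Psi^e}\}$. The matrix $U$ takes $\Psi$-coefficients to Meyer coefficients, and $V$ does the reverse. For the dual system, the corresponding matrices are $V^t$ and $U^t$.

\begin{lemma}\label{l-UV}
{\rm(i)} The blocks of $U$ and $V$ satisfy $\mathrm C(r;\alpha,\beta)$ whenever $\alpha<\sigma(r)$ and $\beta<\sigma(\fz)$. Those of $U^t$ and $V^t$ satisfy it whenever $\alpha<\wz\sigma(r)$ and $\beta<\wz\sigma(\fz)$.

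{\rm(ii)} If $|U|$ and $|V|$ are bounded operators on the whole of $\at$ (or $\ah$), then the system characterizes $\At$ (or $\AH$).
\end{lemma}

\begin{proof}
(i) For a block of $U$, the function $k_m$ is a tensor product in which at least one factor involves $\theta^1$. Apply Lemma \ref{l-mixed} to that factor, and \eqref{taylor} with $N=0$ to the others. For $V$, use \eqref{taylor} with $\alpha\vee\beta<N\le\wz L$. The second statement is the first one for the dual system.

(ii) The two expansions in $L^2$ show that $UV$ and $VU$ are identity matrices. By Fubini's theorem, $U$ and $V$ are therefore mutually inverse on the sequence space. Let $\eta\in\cs_\fz$ and let $\lz$ belong to the sequence space. Suppressing $e$, we have
$$\sum_R|\lz_R\langle\Psi_R,\eta\rangle|\le\sum_Q(|U||\lz|)_Q\,|\langle\Theta_Q,\eta\rangle|<\fz.$$
Indeed, $(|U||\lz|)_Q$ is bounded by a fixed power of $\ell(Q)$, while the Meyer coefficients of $\eta$ decay rapidly in scale and position. Thus $\sum\lz_R\Psi_R=\sum(U\lz)_Q\Theta_Q$ in $\cs'_\fz$. By Lemma \ref{l-meyer}, this map is an isomorphism with inverse $f\mapsto V\lz^\circ(f)$. For $f\in L^2$, we have $V\lz^\circ(f)=\lz(f)$.
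\end{proof}

\subsection{The Spaces $\dot B^{s,\tau}_{p,q}$ and $\dot F^{s,\tau}_{p,q}$}

We first record a consequence of Lemma \ref{l-meyer}, the $L^2$ expansions and the Fatou property. For every $\at$, statement (ii) of Theorem \ref{t1} is equivalent to
\begin{equation}\label{star}
U\text{ and }V\text{ are bounded on }\at.
\end{equation}
Moreover, the boundedness of $V$ alone gives $\|\lz(f)\|\ls\|f\|$ for $f\in L^2$. The next lemma shows that enough vanishing moments are necessary.

\begin{lemma}\label{l-mom}
If \eqref{reduced} and \eqref{star} hold, then $n(1/u-1)_+-L<s<\wz L$.
\end{lemma}

\begin{proof}
By Proposition \ref{p-trans}, \eqref{star} holds on $\ao$, and also on $\dot b^{s,0}_{q,q}$ if $A=F$. It therefore suffices to prove the three claims below. In them we use only $e=(1,0,\dots,0)$, which we drop from the notation.

\emph{Claim 1. If $V$ is bounded on some $\dot b^{s,0}_{r,t}$, then $s<\wz L$.}

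Suppose that $s\ge\wz L$. For $f\in\cs_\fz$, Taylor's formula shows that $2^{j\wz L}\lz_j(f)\to C\partial_1^{\wz L}f$ uniformly as $j\to\fz$, with $C\ne0$. Since $\lz(f)\in\dot b^{s,0}_{r,t}$, this forces $s=\wz L$, $t=\fz$ and
$$\|\partial_1^{\wz L}f\|_r\ls\|f\|_{\dot B^{s,0}_{r,\fz}}.$$
Choose $g\in\cs$ with $\widehat g$ supported in an annulus and $\partial_1^{\wz L}g(0)\ne0$. Take $f:=\sum_{i=1}^J2^{j_i(n/r-s)}g(2^{j_i}\cdot)$ with distinct integers $j_i$. The right side is bounded independently of $J$. If $r=\fz$, the left side is at least $J|\partial_1^{\wz L}g(0)|$. If $r<\fz$, it tends to $J^{1/r}\|\partial_1^{\wz L}g\|_r$ as the gaps between the $j_i$ grow. This is a contradiction.

\emph{Claim 2. If $U$ is bounded on some $\dot b^{s,0}_{r,t}$ with $r\ge1$, then $s>-L$.}

If $t<1$, then $U$ is bounded on $\dot b^{s,0}_{r,1}$, as one sees by treating one input level at a time. So we may assume $t\ge1$. Then $U^t$ is bounded on $\dot b^{-s,0}_{r',t'}$, and Claim 1 applies to the dual system.

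\emph{Claim 3. If $U$ is bounded on $\ao$, then $s>n(1/p-1)-L$.}

Suppose that $\varkappa:=n(1/p-1)-L-s\ge0$. By Taylor's formula,
\begin{equation}\label{asym}
\varphi*\big[2^{j(n+L)}\Psi(2^j\cdot)\big]=C\partial_1^L\varphi+O(2^{-j}),\qquad j\ge0,
\end{equation}
uniformly, with $C\ne0$. Choose a ball $\Omega$ on which $|\partial_1^L\varphi|$ is bounded below and whose dyadic dilates are disjoint. Rescaling \eqref{asym} gives
$$\|2^{-js}\varphi_{-j}*\Psi\|_{L^p(2^j\Omega)}\gtrsim2^{j\varkappa}$$
for large $j$. Since $\Psi\in\dot A^{s,0}_{p,q}$, this forces $A=B$, $q=\fz$ and $\varkappa=0$. But then $f_J:=\sum_{j=1}^J2^{j(n+L)}\Psi(2^j\cdot)$ has coefficients of quasi-norm $1$, whereas $|\varphi*f_J|\gtrsim J$ on $\Omega$ for large $J$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We use two known identities. First, $\dot F^{s,1/p}_{p,q}=\dot B^{s,1/q}_{q,q}$ if $q<\fz$, by \cite[Corollary 5.7]{fj}. Second, $\At=\dot B^{s+n(\tau-1/p),0}_{\fz,\fz}$ if $\tau>1/p$, or if $\tau=1/p$ and $q=\fz$, by \cite{yy13}. By Lemma \ref{l-meyer}, the sequence spaces satisfy the same identities, and (iv) is unchanged by them. Thus we may assume \eqref{reduced}. The proof has four steps.

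\emph{Step 1: {\rm(iv)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}.}
The first implication follows from Proposition \ref{p-bdd} and Lemma \ref{l-UV}. The second follows from the $L^2$ expansion, and the third from biorthogonality.

\emph{Step 2: {\rm(iii)}$\Rightarrow${\rm(ii)}.}
Let $\widehat\eta\in C_c^\fz$ equal $1$ near the origin, and put $\eta^{(t)}:=t^{-n}\eta(\cdot/t)$. The functions $\Psi^e*(\eta^{(t)}-\eta^{(1/t)})$ lie in $\cs_\fz$. Since $\int\Psi^e=0$, they tend to $\Psi^e$ in $L^1$ as $t\to0$. Inverting a matrix-valued convolution as in Lemma \ref{l-dual}, we obtain $\Xi^e\in\cs_\fz$ with $\langle\Xi^e(\cdot-k),\wz\Psi^{e'}\rangle=\delta_{e,e'}\delta_{k,0}$. Let $\wz\Xi^e$ be the corresponding functions for the dual system. By \eqref{taylor} and Proposition \ref{p-bdd}, all $|K_{g,h}|$ with $g,h\in\cs_\fz$ are bounded.

Put $W_\varepsilon:=\sum_{|j|\le J}\varepsilon_jW_j$, with independent signs. Let $\nu$ be finitely supported, let $J$ be large, and put $g_j:=\sum_{e}\sum_{Q\in\cq_j}\nu^e_Q\Xi^e_Q$. Then
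$$U\nu=\mathbb E\,\lz^\circ\Big(W_\varepsilon\sum_j\varepsilon_jg_j\Big).$$
For $f\in\cs_\fz$ and $|j_Q|\le J$, we also have
$$\lz^e_Q(f)=\mathbb E\big[\varepsilon_{j_Q}|Q|^{-1}\langle W_\varepsilon f,\wz\Xi^e_Q\rangle\big].$$
By (iii), Lemma \ref{l-avg} and the Fatou property, $\|U\nu\|\ls\|\nu\|$ and $\|\lz(f)\|\ls\|f\|$. Taking for $f$ a finite Meyer sum, we obtain \eqref{star}, and hence (ii).

\emph{Step 3: {\rm(ii)} implies that two resolvents are bounded.}
By Lemma \ref{l-mom}, there are positive integers $N\le\wz L$ and $\wz N\le L$ with $N>s$ and $\wz N>n(1/u-1)_+-s$. By Proposition \ref{p-bdd}, matrices of type $(N,\wz N)$ are bounded in absolute value.

With the notation of Section \ref{s3}, put
$$\zeta:=c\star G,\qquad f_0:=c\star\phi-\zeta.$$
By Lemma \ref{l-dual}(i) and the one-sided argument, $f_0$ and $\zeta^{(N)}$ are rapidly decreasing. Also $[f_0,\wz\phi]_0=c-c=0$. Hence the integer translates of $f_0$ annihilate all $\wz\psi^e(2^j\cdot-l)$ with $j<0$. Moreover, $f_0$ has $\wz N$ vanishing moments, because the translates of $\wz\phi$ reproduce polynomials of degree less than $L$. By \eqref{refine} and Lemma \ref{l-dual}(ii), for $m\ge0$,
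\begin{equation}\label{key}
[f_0,\wz\psi^1]_m=-[\zeta,\wz\psi^1]_m,\qquad[f_0,G^\sharp]_m=\sT^m\delta-[\zeta,G^\sharp]_m.
\end{equation}
Both brackets containing $\zeta$ satisfy \eqref{taylor} with this $N$.

Put $\mathbf f:=f_0\otimes\theta^0\otimes\cdots\otimes\theta^0$ and $\mathbf g:=G^\sharp\otimes\theta^0\otimes\cdots\otimes\theta^0$. Let $\mathcal T$ be the invariant matrix that raises each level by one, acting by $\sT$ in the first variable and by the Meyer subdivision operator in the others. Then $|\mathcal T|$ is bounded by Proposition \ref{p-bdd}, and
\begin{equation}\label{tensor}
\mathcal T^m(Q_{ml},I)=(\sT^m\delta)_{l_1}\prod_{i=2}^n[\theta^0,\theta^0]_m(l_i).
\end{equation}
Define $\mathcal R_\ez$ as in Lemma \ref{l-open}. We claim that
\begin{equation}\label{three}
K_{\mathbf f,\wz\Psi^e},\qquad K_{\Theta^e,\mathbf g},\qquad K_{\mathbf f,\mathbf g}-\mathcal R_0\qquad\text{have type }(N,\wz N).
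\end{equation}
For the first matrix, the entries with $j_Q<j_R$ vanish. The other entries gain the factor $2^{-mN}$ from \eqref{key} if $e_1=1$, and from $[\theta^0,\wz\psi^1]_m$ otherwise. For the second matrix, use \eqref{taylor}. For the third, use \eqref{key} and \eqref{tensor} when $j_Q\ge j_R$. When $j_Q<j_R$, use \eqref{taylor} with the moments of $\mathbf f$ and the smoothness of $\mathbf g$.

Let $\nu$ be finitely supported, and put $g:=\sum_R\nu_R\mathbf f_R\in L^2$. Then $\lz^e(g)=K_{\mathbf f,\wz\Psi^e}\nu$ and $K_{\mathbf f,\mathbf g}\nu=\sum_eK_{\Theta^e,\mathbf g}\lz^{\circ,e}(g)$. By \eqref{three} and (ii),
$$\|K_{\mathbf f,\mathbf g}\nu\|\ls\|\lz^\circ(g)\|\ls\|\lz(g)\|\ls\|\nu\|.$$
Thus $\mathcal R_0$ is bounded.

Now carry out the same construction for the dual system, with $N$ and $\wz N$ exchanged, and mark the resulting objects with a tilde. Transposing \eqref{three} shows that $K_{\Psi^e,\wz{\mathbf f}}$, $K_{\wz{\mathbf g},\Theta^e}$ and $K_{\wz{\mathbf g},\wz{\mathbf f}}-\wz{\mathcal R}_0^t$ have type $(N,\wz N)$. For $g:=\sum_R\nu_R\wz{\mathbf g}_R$, we obtain
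$$\|K_{\wz{\mathbf g},\wz{\mathbf f}}\,\nu\|\ls\|\lz(g)\|\ls\|\lz^\circ(g)\|\ls\|\nu\|.$$
Thus $\wz{\mathcal R}^t_0$ is bounded as well.

\emph{Step 4: {\rm(ii)}$\Rightarrow${\rm(iv)}.}
By Step 3 and Lemma \ref{l-open}, $\mathcal R_\ez$ and $\wz{\mathcal R}_\ez^t$ are bounded on $\at$ for small $\ez>0$. By Proposition \ref{p-trans}, for each $r\in\{u,v\}$ they are bounded on a space with smoothness $s$, integrability $r$ and $\tau=0$. Note that $[\theta^0,\theta^0]_m(l)=\theta^0(2^{-m}l)\int\theta^0+O(2^{-m})$. Hence $2^{-m/r}\|[\theta^0,\theta^0]_m\|_{\ell^r}\gtrsim1$ for large $m$ and every $r$.

Apply $\mathcal R_\ez$ to the unit sequence at $I$, and keep only level $m$ of the output. Using the space with $r=v$, and then \eqref{coord} in $\at$, we find from \eqref{tensor} that
$$2^{-m/v}\|\sT^m\delta\|_{\ell^v}\ls2^{-m(s+\ez)},\qquad\|\sT^m\delta\|_{\ell^\fz}\ls2^{-m(s+n(\tau-1/p)+\ez)}.$$
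Since $s+\ez<N$ for small $\ez$, Lemma \ref{l-reg}(i) gives $s<\sigma(v)$ and $s+n(\tau-1/p)<\sigma(\fz)$.

Next apply $\wz{\mathcal R}^t_\ez$, in the space with $r=u$, to a sequence $\nu$ supported on level $m$. Keep only the coordinate at $I$. This gives
$$2^{m(\ez-n)}\Big|\sum_l\wz{\mathcal T}^m(Q_{ml},I)\,\nu_{Q_{ml}}\Big|\ls2^{m(s-n/u)}\|\nu\|_{\ell^u}.$$
Take the supremum over $\nu$, and use $1/u+1/u'-1=(1/u-1)_+$. We obtain
$$2^{-m/u'}\|\wz\sT^m\delta\|_{\ell^{u'}}\ls2^{-m(n(1/u-1)_+-s+\ez)}.$$
Lemma \ref{l-reg}(i) for the dual system gives $n(1/u-1)_+-s<\wz\sigma(u')$. This completes the proof of Theorem \ref{t1}.
\end{proof}

\subsection{The Spaces $B\dot H^{s,\tau}_{p,q}$ and $F\dot H^{s,\tau}_{p,q}$}

Let the parameters be as in Theorem \ref{t2}, and recall that $w=(p\vee q)'$ and $d=n\tau w$. We use two known properties of $H^d$.
\begin{itemize}
\item Enlarging the aperture of the nontangential maximal function by a fixed factor increases the capacity of its level sets by at most a constant factor \cite[Lemma 3.2]{ysay}.
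\item For $f_i\ge0$, one has $\int\sum_if_i\,dH^d\ls\sum_i\int f_i\,dH^d$; see \cite{ad,yy08}.
\end{itemize}
Call a sequence $\omega$ \emph{admissible} if $\omega_Q=\sup_{P\supset Q}t_P$, where $t_P\ge0$ and $\sum_Pt_P^w\ell(P)^d\le1$. In that case $\omega_Q\le|Q|^{-\tau}$.

\begin{lemma}\label{l-H}
{\rm(i)} $\|\lz\|_{\ah}\sim\inf\{\|\mu\|_{\ao}:\ |\lz|\le\omega\mu,\ \omega\text{ admissible}\}$.

{\rm(ii)} The space $\ah$ satisfies \eqref{convex} up to a constant, with $\rho=1/2$.

{\rm(iii)} If $K$ is bounded on $\ah$, then $K^t$ is bounded on $\dot a^{-s,\tau}_{p',q'}$.

{\rm(iv)} If $d=n$, then $f\dot h^{s,\tau}_{p,q}=\dot f^{s,0}_{r,q}$, where $1/r:=1/p+\tau\ge1$.
\end{lemma}

\begin{proof}
We first show that a sequence $\omega\ge0$ is dominated by a constant multiple of an admissible one if $\omega^*:=\sup_Q\omega_Q\chi_Q$ satisfies $\int(\omega^*)^w\,dH^d\ls1$. Cover each set $\{\omega^*>2^k\}$ by dyadic cubes with $\sum\ell(P)^d\ls H^d(\{\omega^*>2^k\})$. If a maximal dyadic cube of this set is covered by smaller cubes, replace them by that cube. This does not increase the sum, because $d\le n$. Put $t_P:=2^{k+1}$ for the largest $k$ whose cover contains $P$, and $t_P:=0$ if there is no such $k$. Then $\omega_Q\le\sup_{P\supset Q}t_P$ and $\sum_Pt_P^w\ell(P)^d\ls1$.

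(i) Given $\omega$ on $\rr^{n+1}_+$, apply this observation and the aperture estimate to $\omega_Q:=\sup_{x\in Q}\omega(x,\ell(Q))$. Conversely, given an admissible sequence, put $\omega(\cdot,2^{-j}):=\omega_j$ and let $\omega$ vanish at all other heights. Its nontangential maximal function is at most $\sup_Pt_P\chi_{3P}$.

(ii) By the observation and the second property of $H^d$, a convex combination of admissible sequences is dominated by a constant multiple of an admissible one. Write $|\lz^i|\le\alpha_i^2\omega^i\mu^i$, with $\alpha_i^2\sim\|\lz^i\|$, $\omega^i$ admissible and $\|\mu^i\|_{\ao}\le1$. Then
$$\Big(\sum_i|\lz^i|^{1/2}\Big)^2\le\Big(\sum_i\alpha_i\omega^i\Big)\Big(\sum_i\alpha_i\mu^i\Big),$$
which proves (ii).

(iii) Let $|\lz|\le\omega\mu$. Assign to each $Q$ a cube $P\supset Q$ with $\omega_Q\le2t_P$. This splits $\mu$ into disjointly supported pieces $\mu^{(P)}$, and $\sum_P\|\mu^{(P)}\|_{\ao}^{p\vee q}\le\|\mu\|_{\ao}^{p\vee q}$. By H\"older's inequality,
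$$\sum_Q|Q||\lz_Q\nu_Q|\le2\|\nu\|_{\dot a^{-s,\tau}_{p',q'}}\sum_Pt_P|P|^\tau\|\mu^{(P)}\|_{\ao}\le2\|\nu\|_{\dot a^{-s,\tau}_{p',q'}}\|\mu\|_{\ao}.$$
Conversely, take a single nonzero coefficient $t_P=|P|^{-\tau}$ and use the duality of $\ao$ and $\dot a^{-s,0}_{p',q'}$. This shows that the finitely supported elements of the unit ball of $\ah$ norm $\dot a^{-s,\tau}_{p',q'}$ up to a constant. Thus (iii) follows.

(iv) This is a factorization of the kind studied in \cite{cv}. Here $H^d$ is comparable to Lebesgue measure, so H\"older's inequality gives $\|\lz\|_{\dot f^{s,0}_{r,q}}\ls\|\lz\|_{f\dot h^{s,\tau}_{p,q}}$. Conversely, let $h:=(\sum_j|2^{js}\lz_j|^q)^{1/q}$ have $\|h\|_r=1$, and put $\omega_j:=(\sum_{i\le j}|2^{is}\lz_i|^q)^{r/(qw)}$. Then $\omega^*=h^{r/w}$ has norm $1$ in $L^w$. Comparison with an integral gives $\sum_j|2^{js}\lz_j/\omega_j|^q\ls h^{qr/p}$, which proves the reverse inequality.
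\end{proof}

\begin{lemma}\label{l-udH}
Let $A=B$ or $d<n$. On $\ah$, the norm of $\mathcal Z_z$ grows at most polynomially in $z$. For every $\ez>0$,
$$\|\mathcal U_g\|\ls2^{m(s+\ez)}\|g\|_{L^v(I)},\qquad\|\mathcal D_g\|\ls2^{m(-s+\ez)}\Gamma(g;u',1/p'-\tau).$$
\end{lemma}

\begin{proof}
Take $s=0$, and let $|\lz|\le\omega\mu$ with $\omega$ admissible and $\|\mu\|_{\dot a^{0,0}_{p,q}}\le1$. For $\mathcal Z_z$, replace $t_P$ by the maximum of $t_{P'}$ over the $O((1+|z|)^n)$ cubes $P'\in\cq_{j_P}$ within distance $(1+|z|)\ell(P)$ of $P$, and apply Lemma \ref{l-ud} to $\mu$. Since $\omega$ increases on passing to subcubes, $|\mathcal U_g\lz|\le\omega\,\mathcal U_g\mu$, and Lemma \ref{l-ud} applies again.

For $\mathcal D_g$, note that $\omega_Q\le\omega_R+\sum_{Q\subset P\subsetneq R}t_P$ when $Q\subset R$. Hence $|\mathcal D_g\lz|\le\omega\,\mathcal D_g\mu+\sum_{i=1}^m\nu^i$, where, for $R\in\cq_j$,
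$$\nu^i_R:=\frac1{|R|}\sum_{P\in\cq_{j+i},\,P\subset R}t_P\int_P\mu_{j+m}g_j.$$
The first term is handled by Lemma \ref{l-ud}. Put $\Gamma:=\Gamma(g;u',1/p'-\tau)$. Since $u'\ge p'$,
$$\int_P\mu_{j+m}g_j\le\Gamma|P|^\tau|R|^{1/p'-\tau}\|\mu_{j+m}\|_{L^p(P)}.$$
Since $w\le p'$, H\"older's inequality gives $\nu^i_R\le\Gamma t'_R\mu'_R$, where
$$t'_R:=|R|^{-\tau}\Big(\sum_{P\in\cq_{j+i},\,P\subset R}t_P^w\ell(P)^d\Big)^{1/w},\qquad\mu'_j:=(\av_j\mu_{j+m}^p)^{1/p}.$$
Note that $\sum_R(t'_R)^w\ell(R)^d\le1$. By Lemma \ref{l-H}(ii), it remains to show that $t'\mu'$ has quasi-norm $O(2^{m\ez})$ in $a\dot h^{0,\tau}_{p,q}$.

If $A=B$, then $\|\mu'\|_{\dot b^{0,0}_{p,q}}\le1$. If $A=F$ and $p\le q$, then $\mu'_j\le2^{m\ez}(\av_j\mu^r_{j+m})^{1/r}$ for some $r<p$, and the Fefferman--Stein inequality applies.

Finally, let $A=F$ and $q<p$, so that $w=p'$ and $d<n$. We factor $t'\mu'$ differently, using Hedberg's splitting \cite{he}. Put $\xi_R:=t'_R\mu'_R|R|^{\tau+1/p}$. By H\"older's inequality, $\sum_R\xi_R\le\|\mu\|_{\dot f^{0,0}_{p,p}}\le1$. Hence $\omega'_R:=\sup_{P\supset R}\xi_P^{1/p'}|P|^{-\tau}$ is admissible. Put
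$$Y:=\sum_R\frac{\xi_R}{|R|}\chi_R,\qquad Z_R:=(\omega'_R)^{p'}|R|^{\tau p'-1}\ge\frac{\xi_R}{|R|}.$$
For $x\in R$ with $\xi_R>0$,
$$\frac{t'_R\mu'_R}{\omega'_R}=\frac{\xi_R}{|R|}Z_R^{-1/p'}\le\min\big\{Z_R^{1/p},\ Y(x)Z_R^{-1/p'}\big\}.$$
From a cube to its child, $Z_R$ grows by a factor of at least $2^{n-d}>1$. So the sum of the right side over $R\ni x$ is $O(Y(x)^{1/p})$. Since $\int Y\le1$, the sequence $t'\mu'/\omega'$ has bounded norm in $\dot f^{0,0}_{p,1}\subset\dot f^{0,0}_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
First let $A=F$ and $d=n$. By Lemmas \ref{l-H}(iv) and \ref{l-meyer}, the space is $\dot F^{s,0}_{r,q}$ with $r\le1<q$. Theorem \ref{t1} gives the conditions
$$n(\tau-1/p')-\wz\sigma(\fz)<s<\sigma(q)\qquad\text{and}\qquad s-n/r<\sigma(\fz).$$
The last one is redundant, because $B^\alpha_{q,\fz}(\rr)\subset B^{\alpha-1/q}_{\fz,\fz}(\rr)$. As $\tau\ge1/p'$, the others are equivalent to \eqref{condH}. From now on, let $A=B$ or $d<n$.

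\emph{Sufficiency.} By \eqref{decomp}, \eqref{gamma} and Lemmas \ref{l-UV}(i), \ref{l-H}(ii) and \ref{l-udH}, condition \eqref{condH} makes $|U|$ and $|V|$ bounded operators on $\ah$. Lemma \ref{l-UV}(ii) then applies.

\emph{Necessity.} If the system characterizes $\AH$, then $U$ and $V$ are bounded on $\ah$. By Lemma \ref{l-H}(iii), the dual system satisfies \eqref{star} on $\dot a^{-s,\tau}_{p',q'}$. Theorem \ref{t1} gives $-s+n(\tau-1/p')<\wz\sigma(\fz)$. The other two inequalities follow from Theorem \ref{t1} with $\tau=0$, once we show that $U$ and $V$ are bounded on $\ao$.

We use the notation of the proof of Proposition \ref{p-trans}. By Lemmas \ref{l-avg} and \ref{l-H}(ii), \eqref{copies} holds in $\ah$. Taking $t_I=1$ shows that $\|\lz^{\mathcal F}\|_{\ah}\ls\|\lz^{\mathcal F}\|_{\ao}$. It suffices to prove the reverse inequality for $\mu^{\mathcal F}$, with a constant independent of $M$, for a suitable $\mathcal F$.

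Let $\omega$ be admissible, and put $\mathcal B:=\{S\in\cq:t_S>4\}$. Then $\sum_{S\in\mathcal B}|S|\le\sum_{S\in\mathcal B}\ell(S)^d\le1/4$. Call $P$ \emph{good} if $\omega\le4$ on $X^P$. In the $i$th layer, the cubes that are not good have total measure at most $1/4+\beta_i$, where
$$\beta_i:=2^{Mn}\sum_{S\in\mathcal B,\ iM<j_S<(i+1)M}|S|.$$
If $d<n$, then $\beta_i\le2^{Mn-iM(n-d)}$, and we take for $\mathcal F$ one sufficiently deep layer. If $d=n$, then $A=B$. Since $\beta_i>1/4$ for at most $2^{Mn}$ values of $i$, we take the first $2^{Mn+1}$ layers.

In both cases, for every admissible $\omega$, the good cubes fill at least half of $I$ in at least half of the layers of $\mathcal F$. Hence $\|\mu^{\mathcal F}/\omega\|_{\ao}\gtrsim\|\mu^{\mathcal F}\|_{\ao}$. In $\ao$, the norms of $\lz^{\mathcal F}$ and $\mu^{\mathcal F}$ are the same multiple of those of $\lz$ and $\mu$. Thus \eqref{copies} gives $\|\mu\|_{\ao}\ls\|\lz\|_{\ao}$, which completes the proof of Theorem \ref{t2}.
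\end{proof}

\subsection{Examples and Unconditional Bases}

\begin{remark}\label{r-comp}
Lemma \ref{l-reg} shows that $\sigma(r)\ge\sigma(\fz)$ for all $r$. Under the hypotheses $(S_{K_0})$ and $(M_{L_0-1})$ of \cite{lsuyy}, the scaling functions lie in $B^{K_0}_{\fz,\fz}$ and $L,\wz L\ge L_0$. So all exponents are at least $K_0\wedge L_0$. With $s_*:=s+n(\tau-1/p)_+$, Theorem \ref{t1} therefore applies as soon as
$$K_0\wedge L_0>\max\{s_*,\ n(1/u-1)_+-s_*\}.$$
This is the threshold given by the almost diagonal estimates used in \cite{bhyy}. Theorem \ref{t1} goes beyond it whenever $\sigma$ or $\wz\sigma$ is not constant, and it adds the converse. Likewise, Theorem \ref{t2} applies as soon as $K_0\wedge L_0>\max\{s,-s+n(\tau-1/p')_+\}$.
\end{remark}

\begin{remark}
An orthonormal system satisfies Theorem \ref{t1}(ii) in $L^2$, so $\sigma(2)=\wz\sigma(2)>0$. Hence it characterizes $\mathrm{BMO}=\dot F^{0,1/2}_{2,2}$ if and only if $\phi$ is H\"older continuous of some positive order.
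\end{remark}

\begin{remark}
For the Battle--Lemari\'e system of degree $k\ge0$, we have $\sigma(r)=\wz\sigma(r)=k+(1\wedge1/r)$. In particular, taking $k=0$, the Haar system characterizes $\At$ if and only if
$$\max\Big\{\frac1u-1,\ n\Big(\frac1u-1\Big)\Big\}<s+n\Big(\tau-\frac1p\Big)_+<\min\Big\{1,\frac1v\Big\}\qquad\text{and}\qquad s<n\Big(\frac1p-\tau\Big).$$
\end{remark}

\begin{corollary}
Let $p,q\in(0,\fz)$. The wavelets $\Psi^e_Q$ form an unconditional basis of $\dot A^{s,0}_{p,q}$, with coefficient functionals given on $\cs_\fz$ by $\lz^e_Q$, if and only if
$$n(1/u-1)_+-\wz\sigma(u')<s<\sigma(v).$$
\end{corollary}

\begin{proof}
For $\tau=0$, the last inequality in Theorem \ref{t1}(iv) follows from $\sigma(v)\le\sigma(\fz)+1/v$. Statement (i) of that theorem gives an unconditional basis, because finite sequences are dense in $\ao$. Conversely, an unconditional basis gives statement (iii).
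\end{proof}

\begin{remark}
For the Daubechies system with two vanishing moments, take $N=2$. The only nonzero entries of $b$ are the consecutive values $(1\pm\sqrt3)/4$, so $\|\sT^m\delta\|_{\ell^r}=\|b\|_{\ell^r}^m$. Lemma \ref{l-reg} gives the familiar value
$$\sigma(r)=2-\frac1r\log_2\frac{(\sqrt3+1)^r+(\sqrt3-1)^r}2.$$
For $1<p<\fz$, this system is therefore an unconditional basis of the Sobolev space $\dot F^{s,0}_{p,2}(\rn)$ exactly when $-\sigma(p'\vee2)<s<\sigma(p\vee2)$. If $p<2$, then $\sigma(p)>\sigma(2)=1$. So the wavelets have first derivatives in $L^p$, yet they are not an unconditional basis of $\dot F^{1,0}_{p,2}(\rn)$.
\end{remark}

\end{document}
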